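# Eigenvalue Correlations between the Real and the Complex Ginibre Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate all $n$-point eigenvalue densities of $N\times N$ matrices with independent complex Gaussian entries whose real and imaginary parts have unequal variances. The parameter $\tau=\langle X_{ij}^2\rangle$ joins the complex Ginibre ensemble ($\tau=0$) to the real one ($\tau=1$). For every $N$, even or odd, the result is an integral over two Pfaffians whose sizes depend only on $n$. We use it to classify the limits at the real edge of the spectrum, which are governed by $\theta=\lim\sqrt N(1-\tau)$. For $\theta=0$ one finds real Ginibre statistics and for $\theta=\infty$ complex Ginibre statistics. In between there is a new family of point processes, for which we give all correlation functions.

## 1. Introduction

Fyodorov [1] recently obtained the mean eigenvalue density of a Gaussian ensemble that interpolates between two of Ginibre's ensembles [2]. He found a regime of "weak non-reality", in which eigenvalues accumulate near the real axis. We shall determine the correlations of all orders for this ensemble.

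Its two ends are well understood. The complex ensemble is determinantal [2]. For the real one the joint density was found by Lehmann and Sommers [3] and by Edelman [4]. Pfaffian correlations for even $N$ followed in [5, 6, 7]. Sommers and Wieczorek [8] gave all $n$-point densities for both parities of $N$; see also [9]. The edge limits are computed in [7]. They are universal for real entries and for complex entries with $\langle X_{ij}^2\rangle=0$ [10].

Between the ends, the triangular part of the Schur decomposition no longer decouples from the eigenvalues, and much less is known. Afanasiev [11] studied products of characteristic polynomials. The work [1] treats one eigenvalue at a time, as does that of Crumpton and Mezzadri [12] on the crossover to complex symmetric matrices. We know of no earlier exact formula for $n\ge2$ and $0<\tau<1$.

Here we extend the solution of [8] to the whole family. **Result 1**, eq. (12), gives $R_n$ for all $n\le N$ and $0\le\tau<1$. **Result 2**, in section 5.7, gives the limit at the real edge for every sequence $\tau=\tau_N$ along which $\sqrt N(1-\tau)$ converges in $[0,\infty]$.

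We use the partial Schur decomposition, which goes back to [13] and was applied to $n$-point densities in [14]. We also use the Grassmann duality for characteristic polynomials [11, 15]. The additional observation is that conditioning on $n$ Schur vectors changes only $n$ rows and columns of the remaining matrix and keeps its covariance in product form. The duality therefore still applies.

Physically, a small imaginary part breaks the antiunitary symmetry of a real matrix. The problem is thus a non-Hermitian counterpart of the GOE–GUE transition of Pandey and Mehta [16].

## 2. Joint density of eigenvalues and Schur vectors

Let $J$ and $B$ be independent $N\times N$ matrices of independent real standard Gaussians, and put
$$
X=\sqrt{\tfrac{1+\tau}{2}}\,J+i\sqrt{\tfrac{1-\tau}{2}}\,B,\qquad \langle|X_{ij}|^2\rangle=1,\quad\langle X_{ij}^2\rangle=\tau. \tag{1}
$$
Until section 5.6 we assume $0\le\tau<1$. The function $R_n(z_1,\dots,z_n)$ is the mean density of ordered $n$-tuples of distinct eigenvalues. We write $\Delta(z)=\prod_{j<k}(z_k-z_j)$, and $\|\cdot\|$ is the Frobenius norm. Differentials of complex matrices mean Lebesgue measure on their independent entries.

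### 2.1. A single vector

The Gaussian calculation can be done for one vector at a time. Let $u\in\mathbb C^N$ be a unit vector with $u^Tu=s\in[0,1]$. Put $\rho=\sqrt{1-s^2}$ and $E=(1-\tau^2s^2)^{-1}$. For a row $x$ of $X$, the variable $y=xu$ has $\langle|y|^2\rangle=1$ and $\langle y^2\rangle=\tau s$. Its density is
$$
\pi^{-1}E^{1/2}\exp\big[-E(|y|^2-\tau s\,\mathrm{Re}\,y^2)\big]. \tag{2}
$$

If $s<1$, then $u'=(\bar u-su)/\rho$ is a unit vector orthogonal to $u$, with $u^Tu'=\rho$ and $u'^Tu'=-s$. Hence $xu'$ has covariance $\tau\rho$ with $y$ and zero covariance with $\bar y$. Gaussian regression gives
$$
xu'=\tau\rho E(\bar y-\tau sy)+\xi,\qquad \langle|\xi|^2\rangle=(1-\tau^2)E,\quad\langle\xi^2\rangle=-\tau(1-\tau^2)sE, \tag{3}
$$
with $\xi$ independent of $y$.

### 2.2. General derivation

An ordered $n$-tuple of eigenvalues determines a decomposition
$$
X=\mathcal U\begin{pmatrix}T&*\\0&X'\end{pmatrix}\mathcal U^\dagger,\qquad\mathcal U=(V,V_\perp)\ \text{unitary},
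$$
where $T$ is $n\times n$ upper triangular with diagonal $z_1,\dots,z_n$.

Consider the entries of $\mathcal U^\dagger dX\,\mathcal U$ below the diagonal in the first $n$ columns. They depend triangularly on the corresponding entries of $\mathcal U^\dagger d\mathcal U$, with diagonal blocks $z_k-z_j$ and $z_k-X'$. The Jacobian is therefore $|\Delta(z)|^2\prod_j|\det(X'-z_j)|^2$. The manifold of partial flags has volume $\prod_{j=1}^n\pi^{N-j}/(N-j)!$. Thus, as in [14],
$$
R_n=\prod_{j=1}^n\frac{\pi^{N-j}}{(N-j)!}\;|\Delta(z)|^2\int dT\,\Big\langle p(VT)\,\Big\langle\prod_{j=1}^n|\det(X'-z_j)|^2\,\Big|\,XV=VT\Big\rangle\Big\rangle_V . \tag{4}
$$
Here $V$ is a Haar distributed orthonormal $n$-frame, $p$ is the density of $XV$, and $dT$ runs over the strictly upper entries.

The integrand will depend on $V$ only through the symmetric matrix $S=V^TV$. Define
$$
\begin{gathered}
\rho=(1-S\bar S)^{1/2},\qquad E=(1-\tau^2S\bar S)^{-1},\qquad D=\tau\rho\bar T\rho E,\\
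q(T)=\mathrm{Tr}(\bar ET^\dagger T)-\tau\,\mathrm{Re\,Tr}(\bar SE\,T^TST),\\
A=\begin{pmatrix}-S&1\\1&-\bar S\end{pmatrix},\qquad K=\begin{pmatrix}-\bar SE&\bar E\\E&-S\bar E\end{pmatrix}.
\end{gathered}\tag{5}
$$

The condition $XV=VT$ is unchanged by $V\to Vg$, $T\to g^\dagger Tg$ with $g$ unitary. By Takagi's factorization we may therefore calculate with $S=\mathrm{diag}(s_1,\dots,s_n)$, $s_j\in[0,1]$, and a general matrix $T$. The columns $u_j$ of $V$ then give mutually orthogonal subspaces $\mathrm{span}(u_j,\bar u_j)$. Section 2.1 applies to each of them independently.

From (2) we get $p(VT)=\pi^{-nN}(\det E)^{N/2}e^{-q(T)}$, where in this basis
$$
q(T)=\sum_{j,k}\frac{(1-\tau s_js_k)(\mathrm{Re}\,T_{jk})^2+(1+\tau s_js_k)(\mathrm{Im}\,T_{jk})^2}{1-\tau^2s_k^2}\;\ge\;\tfrac12\|T\|^2 . \tag{6}
$$

Suppose first that all $s_j<1$. Take $V_\perp=(u_1',\dots,u_n',O)$, with $O$ a real orthonormal basis of the remaining $N-2n$ dimensions. Then $XO$ is unaffected by the conditioning and $V_\perp^\dagger\bar V_\perp=(-S)\oplus1$. By (3), the matrix $X'=V_\perp^\dagger XV_\perp$ is conditionally Gaussian with mean $D\oplus0$.

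To write its covariance we use indices $a=1,\dots,2n$. We call $a\le n$ of the first type and $a>n$ of the second. Put $(X'_a,D_a)=(X',D)$ for the first type and $(\bar X',\bar D)$ for the second, and set $z_{n+j}=\bar z_j$. Let $A_{ab}$ and $K_{ab}$ be the $n\times n$ blocks of (5) selected by the types of $a$ and $b$. Let $c_{ab}=\tau$ for equal types and $c_{ab}=1$ otherwise. The centred entries satisfy
$$
\big\langle(\delta X'_a)_{ij}(\delta X'_b)_{kl}\big\rangle=c_{ab}\,(A_{ab}\oplus1)_{ik}\,\big((1-\tau^2)K_{ab}\oplus1\big)_{jl}. \tag{7}
$$

If only $r$ of the $s_j$ are below 1, the same holds with $D$, $A_{ab}$, $K_{ab}$ restricted to these $r$ indices. The matrix $O$ then has $N-n-r$ columns.

## 3. Average of determinants

### 3.1. Definition

Let $P,Q,L$ be matrices of even order $m$, with $P$ and $Q$ antisymmetric. With Grassmann vectors $\psi,\chi$ define
$$
\Pi(P,Q,L)=\int\prod_id\chi_i\,d\psi_i\;e^{\psi^TL\chi+\frac12\psi^TP\psi+\frac12\chi^TQ\chi}=(-1)^{m/2}\,\mathrm{Pf}\begin{pmatrix}P&L\\-L^T&Q\end{pmatrix}. \tag{8}
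$$
Then $\Pi(P,0,L)=\det L$, and $\Pi$ is multiplicative over direct sums. Linear substitutions give
$$
\Pi(gPg^T,g^{-T}Qg^{-1},gLg^{-1})=\Pi(P,Q,L),\qquad\Pi(\alpha^2P,\beta^2Q,\alpha\beta L)=(\alpha\beta)^m\,\Pi(P,Q,L). \tag{9}
$$

### 3.2. Grassmann integration

Write $\prod_{a=1}^{2n}\det(X'_a-z_a)$ as the integral of $\exp\sum_a\psi_a^T(X_a'-z_a)\chi_a$. By (7), averaging the fluctuating part produces $\exp(-\sum_{a<b}c_{ab}\alpha_{ab}\beta_{ab})$, where
$$
\alpha_{ab}=\psi_a^T(A_{ab}\oplus1)\psi_b,\qquad\beta_{ab}=\chi_a^T\big((1-\tau^2)K_{ab}\oplus1\big)\chi_b .
$$
Both are antisymmetric in $a,b$, because $A$ and $K$ are symmetric.

Let $M$ be a $2n\times2n$ antisymmetric matrix whose entries above the diagonal are independent circular complex Gaussians with $\langle|M_{ab}|^2\rangle=c_{ab}$. Then
$$
\exp\Big(-\sum_{a<b}c_{ab}\alpha_{ab}\beta_{ab}\Big)=\Big\langle\exp\sum_{a<b}\big(M_{ab}\alpha_{ab}-\bar M_{ab}\beta_{ab}\big)\Big\rangle_M .
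$$
The Grassmann integral now factorizes. Each column of $O$ contributes
$$
\Pi_0=\Pi(M,M^\dagger,-Z),\qquad Z=\mathrm{diag}(z_1,\dots,z_{2n}). \tag{10}
$$
If $r=n$, the remaining columns contribute
$$
\Pi_1=\Pi\Big(M\circ A,\;(1-\tau^2)\,M^\dagger\circ K,\;\bigoplus_{a=1}^{2n}(D_a-z_a)\Big). \tag{11}
$$
Here $M\circ A$ is the matrix of order $2n^2$ with blocks $M_{ab}A_{ab}$, and similarly for $M^\dagger\circ K$.

Suppose $s_j=1$ for some $j$. Then row and column $j$ of $D$ vanish. The $jj$ entries of $A_{ab}$ and of $(1-\tau^2)K_{ab}$ both equal $-\sigma_a\sigma_b$, where $\sigma_a=\pm1$ is the type. By (9) with $g=i\,\mathrm{diag}(\sigma_a)$, this index contributes exactly a factor $\Pi_0$ to (11). The conditional average in (4) is therefore $\langle\Pi_0^{N-2n}\Pi_1\rangle_M$ for every $r$.

Finally, (9) shows that $\Pi_1$ is invariant under the change of frame made in section 2.2. The same is true of $q(T)$.

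### 3.3. $R_n$ as an integral of Pfaffians

Inserting this in (4), we arrive at

**Result 1.** *For $0\le\tau<1$ and all $1\le n\le N$,*
$$
\boxed{\;R_n(z_1,\dots,z_n)=\frac{|\Delta(z)|^2}{\pi^{n(n+1)/2}\prod_{j=1}^n(N-j)!}\int dT\,\Big\langle(\det E)^{N/2}\,e^{-q(T)}\,\Pi_0^{N-2n}\,\Pi_1\Big\rangle_{S,M}\;} \tag{12}
$$
*with the notation (5), (10), (11), and with $S=V^TV$ independent of $M$.*

The Pfaffians have orders $4n$ and $4n^2$, and the parity of $N$ plays no role. For $N<2n$ the negative power of $\Pi_0$ cancels against $\Pi_1$. For $N\ge2n$ the matrix $S$, a corner of a COE matrix, has the density [17]
$$
\mathcal Z_N^{-1}\det(1-S\bar S)^{(N-2n-1)/2},\qquad S=S^T,\quad S\bar S<1. \tag{13}
$$
Laplace's method gives $\mathcal Z_N\sim2^n(\pi/N)^{n(n+1)/2}$ for large $N$.

Eigenvalues depend continuously on the matrix. So (12) converges weakly, as $\tau\to1$, to the correlation measure of [8], including its $\delta$-contributions.

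## 4. 1-point density

For $n=1$ put $s=|S|$ and $m=|M_{12}|^2$. Then $\Pi_0=|z|^2+m$, and (12) becomes
$$
R_1(z)=\Big\langle\frac{E^{N/2}e^{-E(|z|^2-\tau s^2\mathrm{Re}\,z^2)}}{\pi(N-1)!}\int_0^\infty dm\,e^{-m}(|z|^2+m)^{N-2}\Big[|\tau\rho^2E\bar z-z|^2+(1-\tau^2)Em\Big]\Big\rangle_s .
$$
This is the quantity calculated in [1], and we record it only as a check. For $N=1$ we have $s=1$ and recover (2). For $\tau=0$ we recover Ginibre's density $\Gamma(N,|z|^2)/(\pi\Gamma(N))$.

## 5. Correlation functions at the real edge

We now fix $n$ and put
$$
z_j=\sqrt N+\zeta_j,\qquad T=\sqrt N+T_0,\qquad\theta_N=\sqrt N(1-\tau),
$$
with the $\zeta_j$ in a compact set. The left edge follows from $X\to-X$. In sections 5.1–5.5, $\theta_N$ is bounded away from zero.

### 5.1. The weight of $S$ and $T$

Substitute $Y=\rho^{-1}S$, which ranges over all complex symmetric matrices. Let $W=Y\bar Y$, so that $\rho^{-2}=1+W$. In Takagi coordinates $dS\propto|\Delta(s^2)|\prod_j d(s_j^2)$, and hence $dS=\det(1+W)^{-n-1}dY$. Define
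$$
v=1-\rho^2E=\frac{(1-\tau^2)W}{1+(1-\tau^2)W},\qquad h(v)=-\ln(1-v)-v .
$$
In (6) the coefficient of $(\mathrm{Re}\,T_{kk})^2$ is $1-\tau v_k/(1+\tau)$. Expanding $q(\sqrt N+T_0)$, we find that the measure (13) multiplied by $(\det E)^{N/2}e^{-q(T)}$ equals
$$
\mathcal Z_N^{-1}\,e^{-nN-2\sqrt N\,\mathrm{Re}\sum_j\zeta_j}\,\det(1+W)^{-1/2}\,e^{F}\,dY,
$$
where
$$
F=-\frac N2\mathrm{Tr}\,h(v)-\frac{N(1-\tau)}{2(1+\tau)}\mathrm{Tr}\,v+\frac{2\tau\sqrt N}{1+\tau}\mathrm{Re\,Tr}(\bar vT_0)-q(T_0). \tag{14}
$$

We must control the third term. In the Takagi basis let $r_k=\mathrm{Re}\,(T_0)_{kk}$. By (6),
$$
q(T_0)\ge\tfrac12\|T_0\|^2+\tfrac12\sum_k(1-v_k)r_k^2 .
$$
Since $\mathrm{Tr}\,T_0^2=\sum_j\zeta_j^2$ in every basis, we also have
$$
\sum_kr_k^2\le\big\|\tfrac12(T_0+T_0^\dagger)\big\|^2\le\tfrac12\|T_0\|^2+\tfrac12\sum_j|\zeta_j|^2 .
$$
Together these give $q(T_0)\ge\frac32\sum_k(1-\frac{v_k}2)r_k^2-\frac12\sum_j|\zeta_j|^2$. Comparing power series in the last step,
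$$
\sqrt N\,v_k|r_k|-\tfrac54\big(1-\tfrac{v_k}2\big)r_k^2\le\frac{Nv_k^2}{5(1-v_k/2)}\le\tfrac25Nh(v_k).
$$
Spending five sixths of $q(T_0)$ in this way, we obtain
$$
F\le\tfrac12\sum_j|\zeta_j|^2-\tfrac16q(T_0)-\tfrac N{10}\mathrm{Tr}\,h(v)-\tfrac{N(1-\tau)}4\mathrm{Tr}\,v . \tag{15}
$$

Put $\kappa=N(1-\tau)$, which tends to infinity. The last two terms of (15) are together at most $-\frac\kappa{10}\mathrm{Tr}\ln(1+\theta_N^2W/\kappa)$. Now $\kappa\ln(1+t/\kappa)$ increases with $\kappa$. Hence, for every $p$ and all large $N$,
$$
e^F\le C_p\,e^{-\|T_0\|^2/12}\,(1+\theta_N^2\|W\|)^{-p}. \tag{16}
$$

### 5.2. The weight of $M$

Put $M=N^{1/4}\mu$, $H=\mu\mu^\dagger$ and $Z_0=Z-\sqrt N$. Let $|\mu|_=^2$ be the sum of $|\mu_{ab}|^2$ over the $n(n-1)$ pairs $a<b$ of equal type. For $\tau>0$ the Gaussian measure of $M$ is
$$
(\sqrt N/\pi)^{n(2n-1)}\,\tau^{-n(n-1)}\exp\Big(-\tfrac12\sqrt N\,\mathrm{Tr}\,H-\frac{\theta_N}\tau|\mu|_=^2\Big)\,d\mu . \tag{17}
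$$

Introduce
$$
\mathcal M=\begin{pmatrix}0&M\\-M^\dagger&0\end{pmatrix},\qquad\hat Z=Z_0\oplus Z_0,\qquad\Gamma=(\sqrt N+\mathcal M)^{-1}.
$$
As $\mathcal M$ is anti-Hermitian, $\Gamma$ has operator norm at most $N^{-1/2}$ for every $M$. From (8) we have $\Pi_0^2=\det(\sqrt N+\mathcal M+\hat Z)$. Fixing the sign by continuity from $M=0$, $Z_0=0$, we get
$$
\Pi_0=\det(N+MM^\dagger)^{1/2}\exp\big[\tfrac12\mathrm{Tr}\ln(1+\Gamma\hat Z)\big].
$$

Expand the logarithm to second order. Since $M^\dagger M=(MM^\dagger)^T$, the first-order term is $\sqrt N\,\mathrm{Tr}[Z_0(N+MM^\dagger)^{-1}]$. This gives
$$
\Pi_0^N\,e^{-\frac12\sqrt N\,\mathrm{Tr}H}=N^{nN}e^{\sqrt N\,\mathrm{Tr}Z_0}\,e^{\Phi},
$$
where, uniformly in $\mu$,
$$
\Phi=\frac N2\mathrm{Tr}\Big[\ln\Big(1+\frac H{\sqrt N}\Big)-\frac H{\sqrt N}\Big]-\mathrm{Tr}\Big[Z_0\frac{H}{1+H/\sqrt N}\Big]-\frac N4\mathrm{Tr}(\Gamma\hat Z)^2+O(N^{-1/2}).
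$$
For bounded $\mu$ we have $\sqrt N\,\Gamma\to1$, so that
$$
\Phi\to-\tfrac14\mathrm{Tr}H^2-\mathrm{Tr}(Z_0H)-\tfrac12\mathrm{Tr}Z_0^2 . \tag{18}
$$

For a uniform bound use $t-\ln(1+t)\ge t^2/(2+2t)$. An eigenvalue $m$ of $H$ contributes at most $(Cm-m^2/4)/(1+m/\sqrt N)$ to the real part of the first two terms of $\Phi$, and the third term is bounded. Therefore
$$
\mathrm{Re}\,\Phi\le C-\tfrac18\mathrm{Tr}H . \tag{19}
$$
The leftover factor $(\Pi_0/N^n)^{-2n}$ is uniformly bounded and tends to 1 for bounded $\mu$.

### 5.3. Finite $\theta$

By (9) we may write
$$
\begin{gathered}
\Pi_1=\Pi\Big(\mu\circ A,\;(1+\tau)\theta_N\,\mu^\dagger\circ K,\;\bigoplus_a(D_a-z_a)\Big),\\
D-\sqrt N=-\theta_N-\tau\sqrt N\,v+\tau\rho\bar T_0\rho E .
\end{gathered}\tag{20}
$$
We have $\sqrt N\,v\le2\theta_NW$ and $E\le1+W$. So for bounded $\theta_N$, $|\Pi_1|$ is bounded by a fixed polynomial in $\|\mu\|$, $\|W\|$ and $\|T_0\|$.

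The factors $e^{-2\sqrt N\,\mathrm{Re}\sum_j\zeta_j}$ and $e^{\sqrt N\,\mathrm{Tr}Z_0}$ cancel. By Stirling's formula the remaining prefactor converges:
$$
\frac{e^{-nN}N^{n(N-2n)}(\sqrt N/\pi)^{n(2n-1)}}{\pi^{n(n+1)/2}\,\mathcal Z_N\prod_{j=1}^n(N-j)!}\;\to\;c_n=2^{-3n/2}\,\pi^{-3n^2-n/2}.
$$

Let $\theta_N\to\theta\in(0,\infty)$. Then $\sqrt N\,v\to2\theta W$. The bounds (16) and (19) permit dominated convergence, also along convergent sequences of points $\zeta$. Hence $R_n$ converges locally uniformly to
$$
\boxed{\;R_n^\theta(\zeta)=c_n|\Delta(\zeta)|^2\int\frac{dT_0\,dY\,d\mu}{\det(1+W)^{1/2}}\;e^{-\mathcal S}\;\Pi\Big(\mu\circ A,\;2\theta\,\mu^\dagger\circ K,\;\bigoplus_a(D^\theta_a-\zeta_a)\Big)\;} \tag{21}
$$
with
$$
\begin{aligned}
\mathcal S={}&q(T_0)-2\theta\,\mathrm{Re\,Tr}(\bar WT_0)+\theta^2\,\mathrm{Tr}\big(W^2+\tfrac12W\big)\\
&+\tfrac14\mathrm{Tr}H^2+\mathrm{Tr}(Z_0H)+\tfrac12\mathrm{Tr}Z_0^2+\theta|\mu|_=^2,\\
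D^\theta={}&\rho\bar T_0\rho^{-1}-\theta(1+2W).
\end{aligned}
$$
Here $T_0$ is upper triangular with diagonal $\zeta_1,\dots,\zeta_n$. The matrix $Y$ is complex symmetric of order $n$, and $\mu$ is complex antisymmetric of order $2n$. The quantities $q,A,K$ are those of (5) at $\tau=1$, with $E=\rho^{-2}=1+W$ and $S=\rho Y$. For $a>n$, $D_a^\theta$ and $\zeta_a$ are complex conjugated as before.

### 5.4. The limiting point process

We show that (21) determines a point process uniquely. In this subsection constants do not depend on $n$.

Let $\mathcal E=q(T_0)+\mathrm{Tr}W^2+\mathrm{Tr}H^2$. The limit of (15) gives $\mathrm{Re}\,\mathcal S\ge2\delta\mathcal E-Cn$ for some $\delta\in(0,1)$.

A Pfaffian of order $4n^2$ is bounded by $(\|\cdot\|_1/4n^2)^{2n^2}$, where $\|\cdot\|_1$ is the trace norm. Put $m=\|\mu\|_1/n$ and $w=\mathrm{Tr}E/n$. Then
$$
\|\mu\circ A\|_1\le4n^2m,\qquad\|\mu^\dagger\circ K\|_1\le4n^2mw,\qquad\|\rho\bar T_0\rho^{-1}\|^2\le2q(T_0).
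$$
The last inequality follows from (6) and $1-s_j^2\le2(1-s_js_k)$. Using (9) with $\alpha^2=\beta^{-2}=\sqrt w$, we find
$$
|\Pi|\le\big[C\big(m\sqrt w+w+\sqrt{q(T_0)/n}\,\big)\big]^{2n^2}.
$$
With $t=1+\mathcal E/n^2$, Hölder's inequality gives $m\le2(nt)^{1/4}$ and $w\le2(nt)^{1/2}$. Thus
$$
|\Pi|\le(Cnt)^{n^2}\le(C'n)^{n^2}e^{\delta\mathcal E}.
$$

It remains to integrate $e^{-\delta\mathcal E}$. The $T_0$ and $Y$ integrals are at most $e^{Cn^2}$, by (6) and $\mathrm{Tr}W^2\ge2\,\mathrm{Tr}W-n$. The $\mu$ integral is at most $e^{Cn^2}n^{-n^2}$, by $\mathrm{Tr}H^2\ge2\sqrt n\,\mathrm{Tr}H-2n^2$. Altogether
$$
R_n^\theta(\zeta)\le e^{Cn^2}|\Delta(\zeta)|^2 .
$$

On a disc of diameter $e^{-C}$, the $n$th factorial moment therefore grows at most exponentially in $n$. A compact set is covered by finitely many such discs. So the moments determine the law, and their convergence implies convergence in distribution.

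### 5.5. Infinite $\theta$

Now let $\theta_N\to\infty$; this includes every fixed $\tau<1$. Put $Y=Y'/\theta_N$, and write the equal-type entries of $\mu$ as $(\tau/\theta_N)^{1/2}\mu'$. The latter is meaningful also for $\tau=0$. Together with the factor $\tau^{-n(n-1)}$ of (17), the Jacobians give $\theta_N^{-2n^2}$.

By (9) and (20), $\theta_N^{-2n^2}\Pi_1$ is polynomially bounded in the new variables. It tends to $\Pi(\,\cdot\,,0,-1)=1$. Moreover
$$
F\to-\tfrac12\|Y'\|^2-\|T_0\|^2,\qquad\mu\to\begin{pmatrix}0&U\\-U^T&0\end{pmatrix},
$$
where $U$ is the off-diagonal block of $\mu$. Dominated convergence follows again from (16) and (19), with the weight $e^{-|\mu'|_=^2}$ from (17).

The Gaussian integrals over $Y'$, $\mu'$ and $T_0$ give $(2\pi)^n\pi^{2n(n-1)}e^{-\sum_j|\zeta_j|^2}$. With $\zeta=\mathrm{diag}(\zeta_1,\dots,\zeta_n)$ we are left with
$$
\frac{|\Delta(\zeta)|^2\,e^{-\sum_j(|\zeta_j|^2+\mathrm{Re}\,\zeta_j^2)}}{2^{n/2}\pi^{n^2+3n/2}}\int dU\,e^{-\frac12\mathrm{Tr}(UU^\dagger)^2-\mathrm{Tr}(\zeta UU^\dagger)-\mathrm{Tr}(\bar\zeta U^\dagger U)} .
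$$

In terms of the squared singular values $m_j$ and two normalized Haar measures,
$$
dU=\frac{\pi^{n^2}}{n!\,\big(\prod_{j<n}j!\big)^2}\,\Delta(m)^2\,dm\,du_1\,du_2 .
$$
Both unitary integrals are of Harish-Chandra–Itzykson–Zuber type [18]. Andréief's identity then turns $|\Delta(\zeta)|^2$ times the $U$ integral into
$$
\pi^{n^2}\det\Big[\int_0^\infty e^{-m^2/2-m(\zeta_j+\bar\zeta_k)}dm\Big]_{j,k}.
$$
Hence, locally uniformly,
$$
R_n\to\det\Big[\frac1{2\pi}\,e^{\zeta_j\bar\zeta_k-|\zeta_j|^2/2-|\zeta_k|^2/2}\,\mathrm{erfc}\Big(\frac{\zeta_j+\bar\zeta_k}{\sqrt2}\Big)\Big]_{j,k=1}^n . \tag{22}
$$
This is the edge process of the complex Ginibre ensemble. The agreement also checks the constant $c_n$ for every $n$.

### 5.6. Vanishing $\theta$

For $\theta_N\to0$ the limit has singular correlations, so we compare $X$ directly with $J$. Write $X=a(J+i\varepsilon B)$, with $a^2=(1+\tau)/2$ and $\varepsilon^2=(1-\tau)/(1+\tau)$. Then $\sqrt N\varepsilon^2\to0$ and $\sqrt N(1-a)\to0$.

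We use the resolvent bound for real Ginibre matrices of Cipolloni, Erdős and Schröder [19]. For $\mathcal Y=(J-z)(J-z)^\dagger/N$ it states that, uniformly in complex $z=\sqrt N+O(1)$ and in $\eta>0$,
$$
\big\langle\mathrm{Tr}(\mathcal Y+\eta)^{-1}\big\rangle\le C\big[N^{3/4}\eta^{-1/2}+N^{3/2}\big(1+|\ln(N\eta^{2/3})|\big)\big].
$$
Let $G(z)=(J-z)^{-1}$ and $\eta=N^{-3/2}/L$ with $L\ge1$. If $\|G\|^2\ge L\sqrt N$, then $\eta\,\mathrm{Tr}\,\mathcal Y^{-1}\ge1$, and so $\eta\,\mathrm{Tr}(\mathcal Y+\eta)^{-1}\ge\frac12$. By Markov's inequality this has probability at most $CL^{-1/2}$. Consequently
$$
\big\langle\|G(z)\|^{1/2}\big\rangle\le CN^{1/8}. \tag{23}
$$

Next put
$$
f(z)=\frac{\det(X/a-z)}{\det(J-z)}=\det\big(1+i\varepsilon BG(z)\big).
$$
Distinct minors of $B$ are orthogonal, and those of order $k$ have mean square $k!$. With $e_k$ the elementary symmetric functions of the eigenvalues,
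$$
\big\langle|f-1|^2\big\rangle_B=\sum_{k\ge1}\varepsilon^{2k}k!\,e_k(G^\dagger G)\le\sum_{k\ge1}\big(\varepsilon^2\|G\|^2\big)^k . \tag{24}
$$

Fix a rectangle $Q$ with no side on the real axis. Let $\mathcal N_\delta$ be the $\delta$-neighbourhood of $\sqrt N+\partial Q$. The real and complex 1-point densities of $J$ are bounded uniformly in $N$ [4, 8, 13]. So $J$ has no eigenvalue in $\mathcal N_{3\delta}$, except with probability $O(\delta)$.

On this event $\|G\|^{1/2}$ is subharmonic in $\mathcal N_{3\delta}$. The mean value inequality and (23) then give $\varepsilon^2\sup_{\mathcal N_{2\delta}}\|G\|^2\to0$ in probability. By (24) and the mean value inequality for $|f-1|^2$, also $\sup_{\mathcal N_\delta}|f-1|\to0$ in probability.

For large $N$ the contour $(\sqrt N+\partial Q)/a$ lies in $\mathcal N_\delta$. By Rouché's theorem, $X$ and $J$ then have equally many eigenvalues in $\sqrt N+Q$. Since $\delta$ is arbitrary, this happens with probability tending to 1.

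### 5.7. The three regimes

We collect sections 5.3–5.6.

**Result 2.** *Let $\tau=\tau_N\in[0,1]$ and $\sqrt N(1-\tau)\to\theta\in[0,\infty]$. The eigenvalues of $X-\sqrt N$ converge in distribution to a point process that depends only on $\theta$.*

1. *For $\theta=0$ it is the Pfaffian edge process of the real Ginibre ensemble [7, 8].*
2. *For $0<\theta<\infty$ it is the unique process with correlation functions (21).*
3. *For $\theta=\infty$ it is the determinantal process (22).*

*In cases 2 and 3 all correlation functions converge locally uniformly.*

Since this holds for every sequence $\tau_N$, a diagonal argument shows that the limit depends continuously on $\theta\in[0,\infty]$.

### 5.8. Explicit expressions

For $n=1$ and $\zeta=x+iy$, put $w=|Y|^2$ and $m=|\mu_{12}|^2$. Then (21) reads
$$
\begin{aligned}
R_1^\theta(\zeta)=\frac1{(2\pi)^{3/2}}\int_0^\infty\!\!\int_0^\infty&\frac{dw\,dm}{\sqrt{1+w}}\;e^{-\theta^2(w^2+w/2)+2\theta xw-2y^2w-(m+2x)^2/2}\\
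&\times\big[4y^2+\theta^2(1+2w)^2+2\theta m(1+w)\big].
\end{aligned}\tag{25}
$$

As a check, let $\theta\to0$. Bounded $w$ gives the smooth part of the real Ginibre edge density, and $w$ of order $1/\theta$ gives the part on the real axis:
$$
\frac{|y|e^{2y^2}}{\sqrt{2\pi}}\,\mathrm{erfc}(\sqrt2|y|)\,\mathrm{erfc}(\sqrt2x)+\delta(y)\Big[\frac{\mathrm{erfc}(\sqrt2x)}{2\sqrt{2\pi}}+\frac{e^{-x^2}\mathrm{erfc}(-x)}{4\sqrt\pi}\Big].
$$
This agrees with [5, 7].

For fixed $\theta$, $y=0$ and $x\to+\infty$, the integral (25) concentrates at $m=0$ and $w=x/\theta-\frac14$. Laplace's method gives
$$
R_1^\theta(x)\sim\frac1\pi\sqrt{\frac x{2\theta}}\;e^{-x^2-\theta x/2+\theta^2/16}. \tag{26}
$$
The tail determines $\theta$, so the processes of Result 2 are all different. For every finite $\theta$ the leading decay along the axis remains $e^{-x^2}$, as for real eigenvalues, although no eigenvalue is real. For the complex ensemble it is $e^{-2x^2}$.

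## 6. Conclusions

We have expressed all eigenvalue correlations of the family (1) by one formula, valid for even and odd $N$. The real Ginibre correlations of Sommers and Wieczorek are its limit $\tau\to1$, and the density studied by Fyodorov is its case $n=1$. The formula is an integral of Pfaffians, and we do not claim that it reduces to a single Pfaffian.

At the real edge, the crossover takes place when the imaginary parts of the entries have variance of order $N^{-1/2}$. Below this scale the local spectrum is that of a real matrix, and above it that of a complex Ginibre matrix. On this scale it is described by (21).

We have not treated non-Gaussian entries, the bulk of the spectrum, or the corresponding crossover from the quaternion ensemble.
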